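# A sharp L-orthogonality inequality for spaces containing $\ell_1(\kappa)$, and Godefroy's bidual problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés, Martínez-Cervantes and Rueda Zoca proved that a Banach space containing $\ell_1(\kappa)$, with $\kappa$ uncountable, can be renormed so that every subspace of density less than $\kappa$ has an L-orthogonal unit vector. We strengthen this to a sharp inequality that holds for every infinite $\kappa$, and simultaneously in all duals of even order. In particular, every Banach space containing $\ell_1$ has an equivalent norm whose bidual norm is octahedral. This answers a question of Godefroy from 1989, which Langemets and López-Pérez had answered for separable spaces. We also show that a copy of $\ell_1$ suffices to obtain exact L-orthogonality to all separable subspaces of the bidual.

## 1. Introduction

All spaces are real. Put $X^{[0]}=X$ and $X^{[k+1]}=(X^{[k]})^{**}$, with the canonical inclusions. If $N$ is an equivalent norm on $X$, we also write $N$ for the induced norm on $X^{[k]}$.

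The norm $N$ is *octahedral* if, for every finite-dimensional subspace $Y$ and every $\varepsilon>0$, there is a unit vector $e$ such that
$$N(y+re)\ge(1-\varepsilon)(N(y)+|r|)\qquad(y\in Y,\ r\in\mathbb R).$$
A unit vector $e$ is *L-orthogonal* to a subspace $Y$ if $N(y+re)=N(y)+|r|$ for all $y\in Y$ and $r\in\mathbb R$. We measure the failure of this identity by the *defect*
$$d(x,e)=\sup_{r\in\mathbb R}\bigl(N(x)+|r|-N(x+re)\bigr)\in[0,2N(x)].$$
The function $d(\cdot,e)$ is 2-Lipschitz and absolutely homogeneous.

### Previous results

- Godefroy [5, Theorem II.4] proved that $X$ contains $\ell_1$ if and only if it has an equivalent octahedral norm. He asked [5, p. 12] whether the norm can be chosen so that $X^{**}$ is octahedral. This is not automatic: $C[0,1]$ is octahedral, but its bidual is not.
- Avilés, Martínez-Cervantes and Rueda Zoca [1], improving on Ciaci, Langemets and Lissitsin [3], proved the following for uncountable $\kappa$. A space $X$ contains $\ell_1(\kappa)$ if and only if, under some equivalent norm, every subspace of $X$ of density less than $\kappa$ has an L-orthogonal vector in $X$. They also showed that the analogue for $\kappa=\aleph_0$ and finite-dimensional subspaces fails in every separable space.
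- Godefroy's question has a positive answer if $X$ contains a complemented copy of $\ell_1$ [2]. Langemets and López-Pérez [8] answered it for all separable $X$ and obtained a partial nonseparable result. They explicitly left open the case $X=\ell_\infty$. To my knowledge, the general question has remained open.

### New results

For the unit vector basis of $\ell_1(\kappa)$ one has $d(x,e_\alpha)=2|x_\alpha|$, so the defects add up to $2\|x\|$. The main theorem says that the same bound can be imposed on any space containing $\ell_1(\kappa)$, whether or not the copy is complemented.

**Theorem A.** *Let $X$ be a Banach space and $\kappa$ an infinite cardinal. The following are equivalent.*

1. *$X$ contains an isomorphic copy of $\ell_1(\kappa)$.*
2. *There are an equivalent norm $N$ and $N$-unit vectors $(e_\alpha)_{\alpha<\kappa}$ in $X$ such that*
$$\sum_{\alpha<\kappa}d(x,e_\alpha)\le 2N(x)\qquad\text{for all }k\ge0\text{ and }x\in X^{[k]}.\tag{1}$$

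*If $X$ contains $\ell_1(\kappa)$ isometrically, one can take for $(e_\alpha)$ its unit vector basis and arrange that $\|\cdot\|\le N\le8\|\cdot\|$.*

The constant 2 cannot be lowered, because $d(e_\alpha,e_\alpha)=2$.

**Corollary B.** *Let $N$ and $(e_\alpha)$ satisfy (1), and let $k\ge0$.*

*(a) For every subspace $Y\subset X^{[k]}$, all but at most $\max\{\aleph_0,\operatorname{dens}Y\}$ of the vectors $e_\alpha$ are L-orthogonal to $Y$. In particular, if $\kappa$ is uncountable and $\operatorname{dens}Y<\kappa$, then some vector of $X$ is L-orthogonal to $Y$.*

*(b) The space $(X^{[k]},N)$ is octahedral.*

The case $k=0$ of (a) recovers the renorming theorem of [1]. The case $k=1$ of (b) answers Godefroy's question for all Banach spaces.

There is also a dual consequence. A space has the *strong diameter two property* if every convex combination of slices of its unit ball has diameter 2. This is equivalent to octahedrality of its dual [2, Corollary 2.2]. Moreover, $X^*$ is strongly regular if and only if $X$ does not contain $\ell_1$ [4, Corollary VI.18]. Hence **every dual space that is not strongly regular has an equivalent dual norm with the strong diameter two property**. In [8] this was proved for duals of separable spaces.

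For $\kappa=\aleph_0$, exact L-orthogonality is in general impossible in $X$, by [1]. In the bidual it can be achieved, even for separable subspaces.

**Theorem C.** *A Banach space $X$ contains $\ell_1$ if and only if it has an equivalent norm with the following property: for every $k\ge1$ and every separable subspace $Y\subset X^{[k]}$, some unit vector of $X^{[k]}$ is L-orthogonal to $Y$.*

This strengthens the theorem of [8] even for separable $X$. Section 5 shows that "separable" cannot be replaced by "of density at most $\mathfrak c$". It also shows that the density bound in Corollary B(a) is optimal in the bidual whenever $\kappa^{\aleph_0}=\kappa$.

### Method

As in [6, 3, 1, 8], our norms are sums of a seminorm and a quotient seminorm. Biased product measures appear in Talagrand's example [9, Theorem 4.6], on which [8] is based.

Here we lift a cube of functionals to $X^*$ by a map that is affine in each coordinate separately. This needs no separability. We then maximize over the cube of radius $\rho$. The total cost of changing single coordinates is bounded by the derivative of the maximum with respect to $\rho$, in the spirit of the Margulis–Russo formula. Averaging over $\rho$ gives (1).

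We use the standard fact that an equivalent norm on a closed subspace extends to an equivalent norm on the whole space. Thus a given copy of $\ell_1(\kappa)$ may be assumed isometric.

## 2. Three lemmas

**Lemma 1.** *Suppose that unit vectors $(v_\alpha)$ in $(X,N)$ satisfy $\sum_\alpha d(x,v_\alpha)\le CN(x)$ for all $x\in X$. Then the same inequality holds for all $x\in X^{[k]}$ and all $k$.*

*Proof.* The inequality is equivalent to
$$\sum_{\alpha\in A}N(x+r_\alpha v_\alpha)\ge(|A|-C)N(x)+\sum_{\alpha\in A}|r_\alpha|\tag{2}$$
for all finite sets $A$ and all real numbers $r_\alpha$.

Fix $x\in X^{**}$, a finite set $A$ and $\varepsilon>0$. Let $E$ be the span of $x$ and the $v_\alpha$, $\alpha\in A$. The principle of local reflexivity gives a linear map $U:E\to X$ that fixes $E\cap X$ and satisfies $|N(Uy)-N(y)|\le\varepsilon N(y)$ on $E$. Apply (2) to $Ux$ and let $\varepsilon\to0$. This proves (2) in $X^{**}$. Now iterate. ∎

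For a set $\Gamma$, let $Q$ be the set of finitely supported functions $t:\Gamma\to[-1,1]$, and put $Q_\rho=\rho Q$ for $0\le\rho\le1$. A map on $Q$ is *multiaffine* if it is affine in each coordinate when the others are fixed.

**Lemma 2.** *Let $Z$ be a closed subspace of $X$, and let $\varphi:Q\to B_{Z^*}$ be odd and multiaffine. There is an odd multiaffine map $\psi:Q\to B_{X^*}$ such that $\psi(t)|_Z=\varphi(t)$ for all $t\in Q$.*

*Proof.* Let $A\subset\Gamma$ be finite. Regard $\{-1,1\}^A$ as a subset of $Q$ by extending by zero. For each $\sigma\in\{-1,1\}^A$, choose a Hahn–Banach extension $f_\sigma\in B_{X^*}$ of $\varphi(\sigma)$. Define
$$\psi_A(t)=\sum_{\sigma\in\{-1,1\}^A}\Bigl(\prod_{\alpha\in A}\frac{1+\sigma_\alpha t_\alpha}{2}\Bigr)f_\sigma .$$
This is a convex combination, so $\psi_A$ is a multiaffine map from $Q$ to $B_{X^*}$. A multiaffine map on a finite-dimensional cube is determined by its values at the vertices. Hence $\psi_A(t)|_Z=\varphi(t)$ whenever $\operatorname{supp}t\subset A$.

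Direct the finite sets $A$ by inclusion, and let $\tilde\psi$ be a cluster point of the net $(\psi_A)$ in the compact space $(B_{X^*},w^*)^Q$. Then $\tilde\psi$ is multiaffine, and $\tilde\psi(t)|_Z=\varphi(t)$ for all $t$. Take $\psi(t)=\frac12\bigl(\tilde\psi(t)-\tilde\psi(-t)\bigr)$. ∎

Given an odd multiaffine map $\psi:Q\to B_{X^*}$, put
$$M_x(\rho)=\sup_{t\in Q_\rho}\psi(t)(x)\qquad(x\in X,\ 0\le\rho\le1).\tag{3}$$
For fixed $\rho$, this is a seminorm in $x$, bounded by $\|x\|$. For fixed $x$, it is nondecreasing in $\rho$, and hence differentiable almost everywhere.

The function $\rho M_x(\rho)$ is also nondecreasing, so the integral of its derivative over $[0,1]$ is at most $M_x(1)$. Therefore
$$\int_0^1\rho M_x'(\rho)\,d\rho\le\|x\|-\int_0^1M_x(\rho)\,d\rho.\tag{4}$$

The next lemma is the main estimate.

**Lemma 3.** *Let $A\subset\Gamma$ be finite. Suppose that vectors $e_\alpha\in X$, $\alpha\in A$, satisfy $\psi(t)(e_\alpha)=t_\alpha$ for all $t\in Q$. Let $x\in X$, and suppose that $M_x$ is differentiable at $\rho\in(0,1)$. Then, for all real numbers $r_\alpha$,*
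$$\sum_{\alpha\in A}M_{x+r_\alpha e_\alpha}(\rho)\ge|A|\,M_x(\rho)+\rho\sum_{\alpha\in A}|r_\alpha|-2\rho M_x'(\rho).\tag{5}$$

*Proof.* Choose $t^j\in Q_\rho$ with $\psi(t^j)(x)\to M_x(\rho)$. Freeze the coordinates outside $A$ by setting
$$P_j(s)=\psi\bigl(s,\,t^j|_{\Gamma\setminus A}\bigr)(x),\qquad s\in[-1,1]^A.$$
The $P_j$ form a bounded sequence in the finite-dimensional space of multiaffine functions on $[-1,1]^A$. Passing to a subsequence, we may assume that they converge uniformly to a multiaffine function $P$. Then
$$\max_{[-\rho,\rho]^A}P=M_x(\rho),\qquad \max_{[-\tau,\tau]^A}P\le M_x(\tau)\quad(\rho\le\tau\le1).$$
The first maximum is attained at a vertex $\rho\sigma$, where $\sigma\in\{-1,1\}^A$.

Put $b_\alpha=\sigma_\alpha\,\partial_\alpha P(\rho\sigma)$. Since $P$ is affine in the coordinate $\alpha$, reversing the sign of that coordinate of $\rho\sigma$ changes the value of $P$ to exactly $M_x(\rho)-2\rho b_\alpha$. In particular, $b_\alpha\ge0$.

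We have $P(\tau\sigma)\le M_x(\tau)$ for $\tau\ge\rho$, with equality at $\tau=\rho$. Taking right derivatives at $\rho$ gives
$$\sum_{\alpha\in A}b_\alpha\le M_x'(\rho).\tag{6}$$

Fix $\alpha\in A$. Consider the vertex $\rho\sigma$ and the vertex obtained from it by reversing the coordinate $\alpha$. One of the two, call it $s$, satisfies $r_\alpha s_\alpha=\rho|r_\alpha|$. Hence
$$M_{x+r_\alpha e_\alpha}(\rho)\ge\lim_jP_j(s)+r_\alpha s_\alpha\ge M_x(\rho)-2\rho b_\alpha+\rho|r_\alpha|.$$
Sum over $\alpha\in A$ and use (6). ∎

## 3. Proofs of Theorem A and Corollary B

**Theorem A, 1 ⇒ 2.** Assume that $Z=\ell_1(\kappa)$ is contained isometrically in $X$, with unit vector basis $(e_\alpha)$. Apply Lemma 2 with $\Gamma=\kappa$ and $\varphi(t)(z)=\sum_\alpha t_\alpha z_\alpha$. Define $M_x$ by (3), and put
$$p(x)=2\int_0^1M_x(\rho)\,d\rho,\qquad q(x)=\operatorname{dist}(x,Z),\qquad N=p+6q.$$
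Both $p$ and $q$ are seminorms, with $p\le2\|\cdot\|$ and $q\le\|\cdot\|$. For $z\in Z$ we have $M_z(\rho)=\rho\|z\|$, so $N(z)=p(z)=\|z\|$. In particular, $N(e_\alpha)=1$.

For $x\in X$ and $z\in Z$,
$$\|x\|\le p(z)+\|x-z\|\le p(x)+3\|x-z\|.$$
Taking the infimum over $z$ gives
$$\|x\|\le p(x)+3q(x).\tag{7}$$
Thus $\|\cdot\|\le N\le8\|\cdot\|$.

Let $A\subset\kappa$ have $n$ elements, and let $r_\alpha\in\mathbb R$ for $\alpha\in A$. Multiply (5) by 2 and integrate over $[0,1]$. Using (4) and then (7), we obtain
$$\begin{aligned}
\sum_{\alpha\in A}p(x+r_\alpha e_\alpha)-\sum_{\alpha\in A}|r_\alpha|
&\ge np(x)-4\int_0^1\rho M_x'(\rho)\,d\rho\\
&\ge(n+2)p(x)-4\|x\|\\
&\ge(n-2)p(x)-12q(x).
\end{aligned}$$
Since $q(x+r_\alpha e_\alpha)=q(x)$, adding $6nq(x)$ to both sides gives
$$\sum_{\alpha\in A}N(x+r_\alpha e_\alpha)\ge(n-2)N(x)+\sum_{\alpha\in A}|r_\alpha|.$$
This is (2) with $C=2$. Lemma 1 now gives (1). ∎

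**Corollary B.** (a) By (1), for each $y\in X^{[k]}$ the set $\{\alpha:d(y,e_\alpha)>0\}$ is countable. Take the union of these sets over a dense subset of $Y$ of least cardinality. For $\alpha$ outside this union, $d(\cdot,e_\alpha)$ vanishes on $Y$ by continuity.

(b) Let $Y\subset X^{[k]}$ be finite-dimensional, and let $\varepsilon>0$. Choose a finite $\varepsilon/3$-net in the unit sphere of $Y$. By (1), there is an $\alpha$ such that $d(\cdot,e_\alpha)<\varepsilon/3$ on this net. Then $d(y,e_\alpha)\le\varepsilon N(y)$ for all $y\in Y$. That is,
$$N(y+re_\alpha)\ge(1-\varepsilon)N(y)+|r|\qquad(y\in Y,\ r\in\mathbb R).\qquad∎$$

**Theorem A, 2 ⇒ 1.** If $\kappa=\aleph_0$, use Corollary B(b) and Godefroy's theorem. If $\kappa$ is uncountable, use Corollary B(a) to choose recursively unit vectors $(x_\beta)_{\beta<\kappa}$ in $X$, each L-orthogonal to the span of its predecessors. They are isometrically equivalent to the unit vector basis of $\ell_1(\kappa)$. ∎

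## 4. Proof of Theorem C

If such a norm exists, then $X^{**}$ is octahedral. By local reflexivity so is $X$, and hence $X$ contains $\ell_1$.

Conversely, suppose that $X$ contains $\ell_1$. We apply Lemmas 1–3 to a richer multiaffine map. The L-orthogonal vector will be a limit of successive modifications, each almost invisible to the functionals chosen before it. This last idea is familiar from the study of duals of Daugavet spaces; compare [7, Lemma 2.12].

### Step 1. A countable family of functions

A *pattern* is an element $\sigma\in\{-1,1\}^I$, where $I\subset\mathbb N$ is finite and nonempty. Write $|\sigma|=|I|$. Let $S$ be the countable set of all sequences $s=(\sigma_1,\dots,\sigma_m)$ of patterns, $m\ge1$, such that $|\sigma_j|\ge2^{j+5}$ for each $j$. Put
$$\Gamma=\mathbb N\sqcup S,\qquad\Delta=\{-1,1\}^\Gamma.$$
For $t\in Q$, let $\mu_t$ be the product probability measure on $\Delta$ under which the coordinate $\xi_\gamma$ has mean $t_\gamma$.

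For a pattern $\sigma\in\{-1,1\}^I$, set
$$g_\sigma(\xi)=\frac1{|I|}\sum_{i\in I}\sigma(i)\xi_i,\qquad E_\sigma=\{\xi\in\Delta:|g_\sigma(\xi)|\ge1/4\}.$$
Under every $\mu_t$, the variance of $g_\sigma$ is at most $1/|\sigma|$. By Chebyshev's inequality, $\mu_0(E_\sigma)\le16/|\sigma|$. Thus, for $s=(\sigma_1,\dots,\sigma_m)\in S$, the set $D_s=\bigcup_{j\le m}E_{\sigma_j}$ satisfies $\mu_0(D_s)\le1/2$.

For $i\in\mathbb N$, let $h_i(\xi)=\xi_i$. For $s=(\sigma_1,\dots,\sigma_m)\in S$, let
$$h_s(\xi)=\begin{cases}
\operatorname{sign}g_{\sigma_j}(\xi)&\text{if }\xi\in D_s\text{ and }j\text{ is the largest index with }\xi\in E_{\sigma_j},\\
\xi_s&\text{if }\xi\notin D_s.
\end{cases}$$
Each $h_\gamma$ is odd, takes the values $\pm1$, and depends on finitely many coordinates.

### Step 2. The norm

Since $\Gamma$ is countable, we may assume that $Z=\ell_1(\Gamma)$ is contained isometrically in $X$, with unit vector basis $(e_\gamma)$. Define a contraction $T:Z\to C(\Delta)$ by $Te_\gamma=h_\gamma$. The formula
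$$\varphi(t)(z)=\int Tz\,d\mu_t$$
defines a multiaffine map $Q\to B_{Z^*}$. This map is odd because each function $Tz$ is odd. Let $\psi$ be given by Lemma 2, define $M_x$ by (3), and put
$$p(x)=2\int_{1/2}^1M_x(\rho)\,d\rho,\qquad q(x)=\operatorname{dist}(x,Z),\qquad N=p+q.$$
Then $M_x(1/2)\le p(x)\le\|x\|$. In particular, $N(e_s)\le1$ for $s\in S$.

We check that $N$ is an equivalent norm. Write $z\in Z$ as $a+b$, with $a\in\ell_1(\mathbb N)$ and $b\in\ell_1(S)$. If $t$ is supported in $S$, then
$$\int h_i\,d\mu_t=0\quad(i\in\mathbb N),\qquad\int h_s\,d\mu_t=(1-\mu_0(D_s))\,t_s\quad(s\in S).$$
Indeed, $1_{D_s}$ and $h_s1_{D_s}$ depend only on coordinates in $\mathbb N$, and $h_s1_{D_s}$ is odd. It follows that $M_z(1/2)\ge\|b\|/4$.

Taking $t$ supported in $\mathbb N$ instead gives $M_z(1/2)\ge\|a\|/2-\|b\|$. The two estimates yield $\|z\|\le14p(z)$. In particular, $T$ is injective. As in the proof of (7), we get $\|x\|\le14p(x)+15q(x)$ for $x\in X$. Hence
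$$\tfrac1{15}\|x\|\le N(x)\le2\|x\|.$$

For $i\in\mathbb N$ we have $\psi(t)(e_i)=t_i$, so $N(e_i)=3/4$. Put $v_i=\frac43e_i$. Apply (5) with the scalars $\frac43r_i$, multiply by 2, and integrate over $[1/2,1]$. By (4), for every finite $A\subset\mathbb N$,
$$\sum_{i\in A}N(x+r_iv_i)\ge|A|\,N(x)+\sum_{i\in A}|r_i|-4\|x\|.$$
Lemma 1 therefore gives
$$\sum_{i\in\mathbb N}d(x,v_i)\le60N(x)\qquad(k\ge0,\ x\in X^{[k]}).\tag{8}$$

### Step 3. Representing functionals by measures

For a pattern $\sigma\in\{-1,1\}^I$, put $w_\sigma=|I|^{-1}\sum_{i\in I}\sigma(i)v_i$. Then $N(w_\sigma)\le1$ and $Tw_\sigma=\frac43g_\sigma$.

**Claim.** *Let $f$ be a linear functional on $Z$ with $f\le N$. There is a probability measure $\nu$ on $\Delta$ such that $f(z)=\int Tz\,d\nu$ for all $z\in Z$ and, for every pattern $\sigma$,*
$$\nu\{g_\sigma<1/4\}\le\frac{64}{|\sigma|}+6\bigl(1-f(w_\sigma)\bigr).\tag{9}$$

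To prove this, consider the sublinear functional
$$\pi(h)=2\int_{1/2}^1\Bigl(\sup_{t\in Q_\rho}\int h\,d\mu_t\Bigr)d\rho,\qquad h\in C(\Delta).$$
It satisfies $\pi(h)\le\max h$ and $\pi(Tz)=N(z)$. By the Hahn–Banach theorem, the functional $Tz\mapsto f(z)$ extends to a linear functional $\nu\le\pi$ on $C(\Delta)$. Since $\min h\le\nu(h)\le\max h$ for every $h$, the functional $\nu$ is a probability measure.

Let $\rho\in[1/2,1]$ and $t\in Q_\rho$. Put $\theta=\int g_\sigma\,d\mu_t$, so that $\theta\le\rho$. Then
$$\mu_t\{g_\sigma<1/4\}\le\frac{64}{|\sigma|}+8(\rho-\theta).$$
Indeed, if $\theta\ge3/8$ this follows from Chebyshev's inequality, and if $\theta<3/8$ the right side is at least 1.

Consequently, the continuous function $h=1_{\{g_\sigma<1/4\}}+8g_\sigma$ satisfies
$$\nu(h)\le\pi(h)\le\frac{64}{|\sigma|}+6.$$
Since $8\nu(g_\sigma)=6f(w_\sigma)$, this proves (9).

### Step 4. The L-orthogonal vector

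Fix $k\ge1$, let $W=(X^{[k-1]},N)$, and let $Y\subset W^{**}$ be a separable subspace. Let $(y_j)_{j\ge1}$ list a countable dense subset of $Y$, with each element repeated infinitely often. Put $n_j=j2^{j+6}$.

We construct patterns $\sigma_j$ with $|\sigma_j|=n_j$, functionals $f_j\in B_{W^*}$, and measures $\nu_j$ associated with $f_j|_Z$ by the Claim, such that
$$\nu_l(E_{\sigma_j})\le2^{-j}\qquad(l<j),\tag{10}$$
$$y_j(f_j)>N(y_j)-2^{-j},\qquad f_j(w_{\sigma_j})>1-2^{-j}.\tag{11}$$

Suppose that the construction has been carried out for all $l<j$. By (8), $d(x,v_i)\to0$ for every $x\in W^{**}$. We can therefore find a set $I\subset\mathbb N$ with $n_j$ elements such that
$$N\Bigl(y_j+\sum_{i\in I}\sigma(i)v_i\Bigr)>N(y_j)+n_j-2^{-j}\qquad\text{for all }\sigma\in\{-1,1\}^I.\tag{12}$$
To do so, choose the indices one at a time. Having chosen $i_1,\dots,i_m$, take a new index $i$ such that $d(x,v_i)<2^{-j}/n_j$ for each of the finitely many vectors $x=y_j\pm v_{i_1}\pm\dots\pm v_{i_m}$.

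For fixed $\xi\in\Delta$, Chebyshev's inequality shows that the proportion of $\sigma\in\{-1,1\}^I$ with $\xi\in E_\sigma$ is at most $16/n_j$. The average of $\sum_{l<j}\nu_l(E_\sigma)$ over $\sigma$ is therefore at most $16j/n_j\le2^{-j}$. Hence some $\sigma_j\in\{-1,1\}^I$ satisfies (10).

By (12), there is $f_j\in B_{W^*}$ with
$$y_j(f_j)+n_jf_j(w_{\sigma_j})>N(y_j)+n_j-2^{-j}.$$
This implies (11). Choose $\nu_j$ by the Claim. This completes the construction.

Let $s_m=(\sigma_1,\dots,\sigma_m)\in S$. For $m\ge j$, the function $h_{s_m}$ equals 1 on the set
$$\{g_{\sigma_j}\ge1/4\}\setminus\bigcup_{l>j}E_{\sigma_l}.$$
By (9), (10) and (11), the complement of this set has $\nu_j$-measure at most
$$\frac{64}{n_j}+6\cdot2^{-j}+\sum_{l>j}2^{-l}\le8\cdot2^{-j}.$$
Therefore
$$f_j(e_{s_m})=\int h_{s_m}\,d\nu_j\ge1-16\cdot2^{-j}\qquad(m\ge j).$$

Let $u\in W^{**}$ be a weak$^*$ cluster point of the sequence $(e_{s_m})$. Then $N(u)\le1$ and
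$$N(y_j+u)\ge y_j(f_j)+u(f_j)\ge N(y_j)+1-17\cdot2^{-j}.$$
Each element of the dense set occurs for arbitrarily large $j$. It follows that $N(y+u)=N(y)+1$ for all $y\in Y$. Taking $y=0$ gives $N(u)=1$, and by homogeneity $u$ is L-orthogonal to $Y$. ∎

## 5. Optimality

The bidual of a space containing $\ell_1(\kappa)$ is very large. One might therefore hope to handle larger subspaces by allowing the L-orthogonal vector to lie in $X^{**}$. The next result limits this, even for approximate L-orthogonality.

**Proposition D.** *Let $K$ be an infinite compact Hausdorff space, and let $N$ be any equivalent norm on $X=C(K)$. There are $\varepsilon>0$ and a subspace $Y\subset X^{**}$ of cardinality at most $(\operatorname{dens}X)^{\aleph_0}$ with the following property. For every $u\in X^{**}$ with $N(u)=1$, there is $y\in Y$ such that*
$$N(y+u)<(1-\varepsilon)(N(y)+1).$$

*Proof.* Identify $X^*$ with the space of signed Radon measures on $K$, and let $\|\cdot\|$ denote the total variation norm. Let $B$ be the dual unit ball of $N$, and put $R=\sup_{\nu\in B}\|\nu\|$. Choose $c>0$ such that $|u(\nu)|\le cN(u)\|\nu\|$ for all $u\in X^{**}$ and $\nu\in X^*$. Choose a nonzero $\mu\in B$ with $c\|\mu\|>cR-\frac12$.

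Let $P\nu$ be the absolutely continuous part of $\nu$ with respect to $|\mu|$. Then $P$ is a linear projection, and $\|\nu\|=\|P\nu\|+\|\nu-P\nu\|$.

The space $Y=P^*(X^{**})$ is isomorphic to $L_\infty(|\mu|)$. Every element of $L_\infty(|\mu|)$ is the $L_1(|\mu|)$-limit of a sequence from a fixed dense subset of $C(K)$. Hence $|Y|\le(\operatorname{dens}X)^{\aleph_0}$. Choose $h\in Y$ such that $h(\mu)=\|\mu\|$ and $|h(\nu)|\le\|P\nu\|$ for all $\nu$.

Given $u$ with $N(u)=1$, put $y_\pm=\pm ch-P^*u\in Y$. For $\nu\in B$,
$$|(y_\pm+u)(\nu)|\le c\|P\nu\|+c\|\nu-P\nu\|\le cR.$$
So $N(y_\pm+u)\le cR$. On the other hand,
$$N(y_+)+N(y_-)\ge2cN(h)\ge2c\|\mu\|>2cR-1.$$
Thus one of the vectors $y\in\{y_+,y_-\}$ satisfies $N(y)+1>cR+\frac12$. Take $\varepsilon=1/(2cR+1)$. ∎

This gives the first two of the following limitations.

1. Suppose that $\kappa^{\aleph_0}=\kappa$. The space $C(\{-1,1\}^\kappa)$ has density $\kappa$ and contains $\ell_1(\kappa)$. Hence, in Corollary B(a) with $k=1$, the condition $\operatorname{dens}Y<\kappa$ cannot be relaxed to $\operatorname{dens}Y\le\kappa$. This remains so if one allows an arbitrarily small error and a vector from $X^{**}$. The same applies to $X=\ell_\infty$ with $\kappa=\mathfrak c$.

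2. For $X=C[0,1]$, Theorem C fails if "separable" is replaced by "of density at most $\mathfrak c$". Under the continuum hypothesis, its density bound is therefore optimal.

3. Duals of odd order cannot be included in Corollary B or Theorem C. The space $\ell_1(\kappa)$ has the Radon–Nikodým property, so the unit ball of every equivalent norm has slices of arbitrarily small diameter. By [2, Corollary 2.2], the dual norm is never octahedral. By local reflexivity, neither is the norm of any higher dual of odd order.
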